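\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\tO}{\widetilde{O}}
\def\defn#1{\textbf{#1}}

\title{The period distribution of a discretised rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The lattice map $(x,y)\mapsto(\lfloor\lambda x\rfloor-y,x)$ is a planar rotation with round-off. Reeve-Black and Vivaldi found numerically that, as $\lambda\to0$, the orbits which cross many discontinuity lines and barely reach the last one have the period statistics of a random reversible map.

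We prove this law for the same family of maps in the limit $\lambda\to2$ of small rotation angle. In a sequence of thin annuli, adjacent to tangencies with the discontinuity lines, asymptotically all points are periodic and symmetric. Their periods have the distribution $1-e^{-x}(1+x)$, with the scaling constant predicted by the random model. No noise is added to the map and no average is taken over the parameter. The proof shows that the velocity changes at successive turning points are asymptotically independent up to the moment when the orbit closes.
\end{abstract}

\maketitle

\section{Introduction}

An orbit of a reversible map which meets the symmetry lines twice is periodic \cite{DeV}. In a continuous phase space this is exceptional, but on a lattice it may be the rule. Suppose that each approach to a symmetry line were an independent trial, with probability $1/\gamma$ of landing on the line. The waiting times for a success, forwards and backwards in time, would be independent geometric variables. For large $\gamma$ their sum, divided by $\gamma$, would follow the \defn{gamma distribution}
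\begin{equation}\label{eq:R}
\cR(x)=1-e^{-x}(1+x).
\end{equation}

The comparison of a lattice map with a random symmetric map goes back to Rannou \cite{Ran}. Roberts and Vivaldi conjectured \eqref{eq:R} for reversible polynomial maps over finite fields \cite{RV05}. They proved it, in the mean, for the composition of two random involutions of $N$ points with $g$ and $h$ fixed points, where $\gamma=2N/(g+h)$ \cite[Theorem A]{RV09}. The law was later observed in a map of zero entropy \cite{NRV} and in rotations with round-off \cite{RBV14}. We know of no published proof for an explicit map. The obstacle is the time-scale: a deterministic orbit has to be shown to behave randomly for the whole of its period. In this paper we do this for rotations with round-off.

\subsection{The model}

We consider the bijection
\begin{equation}\label{eq:F}
F:\Z^2\to\Z^2\qquad F(x,y)=(\lfloor\lambda x\rfloor-y,\,x)\qquad |\lambda|<2 .
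\end{equation}
It is conjugate to its inverse by $G(x,y)=(y,x)$, and an orbit invariant under $G$ is called \defn{symmetric}. All orbits are conjectured to be periodic. This is known for eleven values of $\lambda$, each with rational rotation number \cite{LHV,ABPS}. For every $\lambda$ there are infinitely many symmetric periodic orbits \cite{AP}. Independence and central limit theorems for the round-off errors are proved in \cite{Vla,VV}, but there the amplitude tends to infinity before the number of iterates does, so the closing of orbits is not seen.

The work closest to ours is that of Reeve-Black and Vivaldi \cite{RBV13,RBV14}. They showed that as $\lambda\to0$ the map becomes a \defn{linked strip map}: orbits follow an integrable flow with polygonal orbits, and receive a kick at each discontinuity line. In \cite{RBV14} they singled out the polygons which only just pass their outermost line. Sampling a growing number of thin strips of these polygons, they found numerically that symmetric orbits dominate, and that the periods approach \eqref{eq:R} as the number of lines grows \cite[Observations 3 and 4]{RBV14}.

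We treat the corresponding problem for $\lambda=2-1/L$, where $L\to\infty$ through real values. Writing an orbit as $(x_{t+1},x_t)$, we have
\begin{equation}\label{eq:rec}
x_{t+1}-2x_t+x_{t-1}=-\lceil x_t/L\rceil .
\end{equation}
This describes a particle with constant acceleration $-k$ in \defn{zone} $k$, the interval $((k-1)L,kL]$. We call the point $kL$ \defn{level} $k$. The orbits of the underlying flow consist of parabolic arcs. Fix an integer $p\geqslant2$. The orbit of the flow which is tangent to level $p$ crosses level $k$ with speed
\begin{equation}\label{eq:beta}
V_k=\beta_k\sqrt L\qquad \beta_k=\sqrt{p(p+1)-k(k+1)}\qquad 0\leqslant k\leqslant p .
\end{equation}

Let $\Phi$ be the first-return map of $F$ to the section $X=\{(x,y)\in\Z^2:y\leqslant0<x\}$, and let $\tau(z)$ be the period of $z$ under $\Phi$. Let $H(z)$ and $H'(z)$ be the images under $G$ of the next and the previous downward crossing of level $0$. Then $H$ and $H'$ are involutions of $X$, and $\Phi=H'\circ H$. The points of $X$ with $x-y=v$ form \defn{row} $v$. We sample the first $m$ rows outside the tangent orbit:
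\begin{equation}\label{eq:A}
A=\{(x,y)\in X:\ V_0<x-y\leqslant V_0+m\}.
\end{equation}
Here $m=m(\lambda)$ is any integer-valued function such that
\begin{equation}\label{eq:m}
m\to\infty\qquad\text{and}\qquad \log m=o(\log L)\qquad\text{as }\lambda\to2 .
\end{equation}
Throughout the paper $2p+1$ is prime, and we put
\[
n=p+1\qquad\qquad\gamma=n/\gcd(2,n).
\]

\subsection{Outline of the paper \& main results}

We shall prove the following result.

\begin{mainthm}[Corollary \ref{cor:main}]
Let $2p+1$ be prime and let $m$ satisfy \eqref{eq:m}. Let $P_t$ be the proportion of points $z\in A$ whose orbit is symmetric and periodic with $\tau(z)=t$. Then
\begin{equation}\label{eq:main}
\limsup_{\lambda\to2^-}\ \sum_{t\geqslant1}\Bigl|P_t-\frac{t}{\gamma^2}\Bigl(1-\frac1\gamma\Bigr)^{t-1}\Bigr|\leqslant C\,\frac{\log p}{p^{1/30}},
\end{equation}
where $C$ is an absolute constant. Hence, as $\lambda\to2$ and then $p\to\infty$, the symmetric periodic points attain full density in $A$, and the distribution function of $\tau/\gamma$ converges uniformly to $\cR$. Moreover, if $g$ and $h$ are the numbers of fixed points of $H$ and $H'$ in $A$, then $2\#A/(g+h)\to\gamma$ as $\lambda\to2$.
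\end{mainthm}

The estimate holds for each individual $\lambda$ close enough to $2$, whatever the arithmetic of its rotation number. It follows from theorem \ref{thm:main}, which gives the joint distribution of the velocity changes at all the turning points of an orbit.

In section \ref{sec:strips} we linearise the passage through the levels that are crossed transversally. The passage through the tangent level cannot be linearised, because its phase is the square root of the energy. In section \ref{sec:itineraries} we show that these square roots are jointly equidistributed, unless the linearised orbit returns to an earlier energy. We call such a return a loop. An orbit makes about $p$ revolutions, so we need loops to have probability $o(1/p)$ per revolution. This is proved in section \ref{sec:loops}, and it is there that the large number of strips is used. Section \ref{sec:periods} completes the proof.

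Some ingredients are familiar from other settings. Piecewise-affine reductions appear in the study of lattice twist maps \cite{ZV}, Fermi--Ulam models \cite{DD} and switching systems \cite{AZ}. The square root is the usual singularity of a grazing orbit \cite{Nor,PR}. The expectation that phases become random near a separatrix underlies the theory of the stochastic layer \cite{Chi}.

The theorem has three limitations. It does not cover the limit $\lambda\to0$ of \cite{RBV14}, where the contact with the last line is a corner and no square root appears; that case remains open. It concerns thin annuli, and does not settle the periodicity conjecture. Finally, it requires $2p+1$ to be prime, a hypothesis used only in lemma \ref{lem:indep}.

\section{The strip maps}\label{sec:strips}

In this section and the next, $p$ is fixed and $L\to\infty$. Implied constants may depend on $p$ and on other data declared fixed, but not on $L$ or on the point of $A$. We write $\tO(Y)$ for $O(m^CY)$ with some constant $C$. By \eqref{eq:m}, the factor $m^C$ is smaller than any positive power of $L$.

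Let $I=(-1/2,1/2]$. We write $\langle x\rangle$ for the element of $I$ congruent to $x$ modulo $1$, and $\|x\|=|\langle x\rangle|$.

\subsection{Excursions and itineraries}

A solution of \eqref{eq:rec} moves through zone $0$ at constant velocity, and makes \defn{excursions} above and below that zone alternately. Given $z\in X$, we number the excursions by $i\in\Z$, so that $z$ begins excursion $1$. The extremum divides each excursion into an incoming and an outgoing \defn{quarter}.

Equation \eqref{eq:rec} is invariant under time reversal. It is also invariant under $x\mapsto-L-x$, except for the assignment of the levels themselves to zones, which affects none of the formulae below. Using these symmetries, we regard every quarter as an increasing sequence which starts by crossing level $0$.

A step from $y$ to $x$ has velocity $v=x-y\in\Z$ and midpoint $\bar x=(x+y)/2$. If $x_t$ lies in zone $k$, then the two steps adjacent to $x_t$ have the same velocity modulo $k$, and the same value of
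\begin{equation}\label{eq:E}
E_k=\tfrac12v^2+k\bar x-\tfrac12\bigl(k(k-1)+p(p+1)\bigr)L .
\end{equation}
Let $v_k$ be the velocity of the step by which a quarter crosses level $k$, and write its midpoint as $kL+\sigma_kv_k$, so that $|\sigma_k|\leqslant1/2$. Evaluating \eqref{eq:E} on this step gives the exact relations
\begin{equation}\label{eq:exact}
E_k=\tfrac12(v_k^2-V_k^2)+k\sigma_kv_k\qquad E_{k+1}=E_k+\sigma_kv_k\qquad v_k\equiv v_{k-1}\pmod k ,
\end{equation}
the last one for $k\geqslant1$. The \defn{energy} of the quarter is $E_p$, and its \defn{class} is $v_{p-1}\bmod p$.

Two quarters joined through zone $0$ have the same $v_0$. The midpoints of the steps which enter and leave that zone differ by a multiple of $v_0$. Hence the phases $\sigma_0,\sigma_0'$ of the two quarters satisfy
\begin{equation}\label{eq:flat}
\sigma_0+\sigma_0'\equiv-L/v_0\pmod 1 .
\end{equation}

An excursion has \defn{jump} $d$ if it passes level $p$ but not level $p+1$, and the value of $v_p$ on the outgoing quarter exceeds that on the incoming quarter by $d$. An \defn{itinerary} is a word $\bd=(d_r,\dots,d_s)$ of integers, with $r\leqslant0<s$ and $|d_i|\leqslant p$. The point $z$ has itinerary $\bd$ if excursion $i$ has jump $d_i$ for $r\leqslant i\leqslant s$. The itinerary is \defn{closed} if $d_r=d_s=0$ and no other entry vanishes.

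\begin{lemma}\label{lem:closing}
An excursion with jump $d$ is a palindrome if and only if $d=0$. If $z$ has the closed itinerary $(d_r,\dots,d_s)$, then its orbit is symmetric and periodic, and $\tau(z)=s-r$.
\end{lemma}

\begin{proof}
A palindrome has $d=0$. Conversely, if $d=0$, then the steps which meet zone $n$ have velocities $v_p,v_p-n,\dots,-v_p$. Their endpoints form a palindrome, and by \eqref{eq:rec} this symmetry extends to the whole sequence $(x_t)$.

A centre of symmetry can occur only where the velocity changes sign. So for a closed itinerary the extrema of excursions $r$ and $s$ are consecutive centres of symmetry of $(x_t)$. The sequence is therefore periodic, and its minimal period is twice the distance between them. One period contains $2(s-r)$ excursions, hence $s-r$ returns to $X$.
\end{proof}

\subsection{The linearised dynamics}

An \defn{arc} consists of pairs $(v_k,\sigma_k)\in\Z\times I$ for $0\leqslant k<p$, and real numbers $w_0,\dots,w_p$, which satisfy the linearisation of \eqref{eq:exact}:
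\begin{equation}\label{eq:arc}
w_k=\beta_k(v_k-V_k+k\sigma_k)\qquad w_{k+1}=w_k+\beta_k\sigma_k\qquad v_k\equiv v_{k-1}\pmod k\quad(k\geqslant1).
\end{equation}
Its \defn{base} is $(v_0,\sigma_0)$, its row is $v_0$, its \defn{height} is $w=w_p$, and its class is $c=v_{p-1}\bmod p$.

For $j\geqslant1$ the map
\begin{equation}\label{eq:bij}
\Z\times I\to\R\times\Z/j\Z\qquad(v,\sigma)\mapsto(v+j\sigma,\ v\bmod j)
\end{equation}
is a bijection. Taking $j=k$ and working upwards, we see that there is exactly one arc with a given base. Taking $j=k+1$ and working downwards, we see that there is exactly one with a given height and class.

Suppose that two arcs share $v_0,\dots,v_k$ and that their values of $\sigma_0$ differ by $\delta$. By induction on $k$,
\begin{equation}\label{eq:slope}
\text{their $\sigma_k$ differ by $\beta_0\delta/\beta_k$, and their $w_{k+1}$ differ by $(k+1)\beta_0\delta$.}
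\end{equation}
Let $\mu$ be the product of counting measure and Lebesgue measure on the bases. By \eqref{eq:slope}, in the coordinates $(w,c)$ it is $1/(p\beta_0)$ times the product of Lebesgue measure and counting measure.

Put $\zeta=-L/V_0$. If $v_0=V_0+\tO(1)$, then
\begin{equation}\label{eq:zeta}
-L/v_0=\zeta+(v_0-V_0)/\beta_0^2+\tO(L^{-1/2}).
\end{equation}
Accordingly we model \eqref{eq:flat} by the involution $\iota$ which acts on bases by
\begin{equation}\label{eq:iota}
\iota(v_0,\sigma_0)=\bigl(v_0,\ \langle\zeta+(v_0-V_0)/\beta_0^2-\sigma_0\rangle\bigr).
\end{equation}
For an arc $b$ and $d\in\Z$, let $b\oplus d$ be the arc with height $w(b)$ and class $c(b)+d$. Both $\iota$ and $b\mapsto b\oplus d$ are bijections which preserve $\mu$. A \defn{walk} with jumps $(d_i)$ is a sequence of arcs with
\[
a_i=b_{i-1}\oplus d_i\qquad b_i=\iota a_i .
\]
Its heights are $u_i=w(b_{i-1})=w(a_i)$. The arcs $b_{i-1}$ and $a_i$ model the two quarters of excursion $i$. Every arc has $|w_k-w_0|\leqslant p\beta_0/2$, so consecutive arcs of a walk lie at most $p$ rows apart. If $t$ is even and $u_{i+t}=u_i$, we call $a_i,b_i,\dots,a_{i+t-1},b_{i+t-1}$ a \defn{loop} of length $t$.

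\begin{lemma}\label{lem:shadow}
Fix $\varepsilon>0$. Let $a$ be an arc with $w(a)=\tO(1)$ and $|\sigma_k(a)|\leqslant1/2-\varepsilon$ for all $k$. For large $L$, each of the following properties of a quarter implies the other:
\begin{enumerate}
\item[(i)] $v_0=v_0(a)$ and $\sigma_0=\sigma_0(a)+\tO(L^{-1/2})$;
\item[(ii)] it reaches zone $p$, with class $c(a)$ and energy $\sqrt L\,w(a)+\tO(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
While $E_k=\tO(\sqrt L)$, the speed in zone $k$ is $O(\sqrt L)$, so no neighbouring zone is skipped. If the extremum lies in a zone $k\leqslant p$, then the adjacent steps have $|v|\leqslant k$ and $\bar x\leqslant kL$, whence
\begin{equation}\label{eq:turn}
E_k\leqslant\tfrac12(k^2-V_k^2).
\end{equation}
For $k<p$ this is incompatible with $E_k=\tO(\sqrt L)$.

Let $k<p$. If $E_k$ or $E_{k+1}$ is $\tO(\sqrt L)$, then \eqref{eq:exact} gives $v_k=V_k+\tO(1)$, and
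\[
E_j/\sqrt L=\beta_k(v_k-V_k+j\sigma_k)+\tO(L^{-1/2})\qquad j=k,\ k+1 .
\]
The inverse of \eqref{eq:bij} is locally affine away from $\sigma=\pm1/2$. So if $j\geqslant1$, $E_j=\sqrt L\,w_j(a)+\tO(1)$ and $v_k\equiv v_k(a)\pmod j$, then $v_k=v_k(a)$ and $\sigma_k=\sigma_k(a)+\tO(L^{-1/2})$. The two implications follow by upward induction with $j=k$, and by downward induction with $j=k+1$.
\end{proof}

Loops are constrained by the arithmetic of the speeds \eqref{eq:beta}.

\begin{lemma}\label{lem:indep}
The numbers $\beta_0,\dots,\beta_{p-1}$ are linearly independent over $\Q$, and so are their reciprocals.
\end{lemma}

\begin{proof}
Square roots of distinct square-free positive integers are linearly independent over $\Q$ \cite{Bes}. So it suffices to show that the $\beta_k^2$ have distinct square-free parts. We adapt the classical proof that a prime has at most one representation $x^2+Dy^2$.

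Let $N=2p+1$, and suppose that $\beta_k^2=Dy^2$ and $\beta_l^2=Dy'^2$ with positive integers $D,y,y'$. With $x=2k+1$ and $x'=2l+1$ we have $N^2=x^2+4Dy^2=x'^2+4Dy'^2$. Therefore
\[
(xy'-x'y)(xy'+x'y)=N^2(y'^2-y^2).
\]
Here $0<x,x'<N$ and $0<y,y'<N/2$. The prime $N$ does not divide $2xy'$, so $N^2$ divides one of the two factors on the left. Both are smaller than $N^2$ in absolute value, so one vanishes. Thus $y=y'$ and $k=l$.
\end{proof}

For a walk $a_1,b_1,\dots,a_t,b_t$ with $t$ even, and a function $f$ of arcs, we write
\[
[f]=\sum_{i=1}^t(-1)^i\bigl(f(a_i)+f(b_i)\bigr).
\]
Constants cancel in this sum, and $[w]=u_{t+1}-u_1$.

\begin{lemma}\label{lem:loop}
Let $t$ be even. The number $u_{t+1}-u_1$ is determined by the integers $v_k$ of the walk and the integer parts discarded in \eqref{eq:iota}. It lies in a finite set which depends only on $p$ and $t$. If it vanishes, then
\[
[v_0+\sigma_0]=0\qquad\text{and}\qquad[v_k]=[\sigma_k]=0\quad\text{for }1\leqslant k<p .
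\]
\end{lemma}

\begin{proof}
By \eqref{eq:arc}, $w_1=\beta_0(v_0-V_0+\sigma_0)$, and for $k\geqslant1$
\[
\frac{w_{k+1}}{k+1}=\frac{w_k}{k}-\frac{\beta_k(v_k-V_k)}{k(k+1)} .
\]
Hence
\[
\frac{u_{t+1}-u_1}{p}=\beta_0[v_0+\sigma_0]-\sum_{k=1}^{p-1}\frac{\beta_k[v_k]}{k(k+1)} .
\]
By \eqref{eq:iota}, $[\sigma_0]$ is a multiple of $1/p(p+1)$ determined by the stated integers. The values of $w_k$ on the walk lie within a distance of one another that is bounded in terms of $p$ and $t$. So $[v_k]=[w_k]/\beta_k-k[\sigma_k]$ is bounded too. This proves the first two assertions.

If $[w]=0$, then lemma \ref{lem:indep} gives $[v_0+\sigma_0]=0$, and $[v_k]=0$ for $k\geqslant1$. For these $k$ we then have $[w_{k+1}]=(k+1)\beta_k[\sigma_k]$ and $[w_k]=k\beta_k[\sigma_k]$. Downward induction from $[w_p]=0$ gives $[\sigma_k]=0$.
\end{proof}

\subsection{The tangent strip}

Given a class $c$ and $\xi\in\R$, write $\xi=v+p\sigma$ with $v\equiv c\pmod p$ and $\sigma\in I$. Let $D(c,\xi)$ be the element of $-2v+n\Z$ nearest to $n\sigma$, with ties broken in any fixed way. This is a step function of $\xi$ with period $pn$.

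Let $\xi$ be uniform modulo $pn$. Since $p$ and $n$ are coprime, $v\bmod n$ and $\sigma$ are independent and uniform. Apart from ties, $D(c,\xi)=d$ precisely when $2v\equiv-d\pmod n$ and $|\sigma-d/n|<1/2$. So for every $c$ the distribution of $D(c,\xi)$ is
\begin{equation}\label{eq:pi}
\pi(d)=\begin{cases}\gamma^{-1}(1-|d|/n)&\text{if }|d|\leqslant p\text{ and }\gcd(2,n)\mid d,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Note that $\pi$ is even, that $\pi(0)=1/\gamma$, and that $\pi(\pm p)\leqslant2/n^2$. Each residue class modulo $p$ has probability at most $6/p$.

\begin{lemma}\label{lem:cap}
Suppose that an incoming quarter has class $c$ and energy $E$, where $\sqrt L/2\leqslant E=\tO(\sqrt L)$. For large $L$ the excursion has a jump $d$, and its outgoing quarter has class $c+d$ and energy
\[
E'=E+\frac dn\sqrt{2E}+O(1).
\]
Moreover $d=D(c,\sqrt{2E})$, unless $\sqrt{2E}$ lies within $O(L^{-1/4})$ of a fixed finite subset of $\R/pn\Z$.
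\end{lemma}

\begin{proof}
By \eqref{eq:turn} the excursion passes level $p$. A step across level $n$ would have $E_n\geqslant nL-O(1)$, whereas $E_n=\tO(\sqrt L)$, so the jump is defined. Let $(v,\sigma)$ and $(v',\sigma')$ be the values of $(v_p,\sigma_p)$ on the two quarters. The classes are $v$ and $v'=v+d$ modulo $p$, and $v'\equiv-v\pmod n$. Since $V_p=0$, equation \eqref{eq:exact} reads
\[
E=\tfrac12v^2+p\sigma v\qquad E'=\tfrac12v'^2+p\sigma'v'\qquad \tfrac12v^2+n\sigma v=\tfrac12v'^2+n\sigma'v' .
\]
Completing squares, we obtain
\[
v+p\sigma=\sqrt{2E}+O(L^{-1/4})\qquad v'+n\sigma'=v+n\sigma+O(L^{-1/4}).
\]
Thus $d\in-2v+n\Z$ and $|d-n\sigma|\leqslant n/2+O(L^{-1/4})$, which gives the last assertion. Finally,
\[
E'-E=\sigma v-\sigma'v'=\frac{v'^2-v^2}{2n}=\frac{dv}{n}+O(1).\qedhere
\]
\end{proof}

\section{The asymptotics of itineraries}\label{sec:itineraries}

Let $\bd=(d_r,\dots,d_s)$ be an itinerary. We write $\pi(\bd)=\prod_i\pi(d_i)$, and we let $Q(\bd)$ be the proportion of points of $A$ with itinerary $\bd$.

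To each base $(v,\sigma)$ we attach the walk $a_r,b_r,\dots,a_{s-1},b_{s-1}$ with jumps $d_{r+1},\dots,d_{s-1}$ in which $b_0$ has that base. Its heights are $u_r,\dots,u_s$. Let $\nu_v(\bd)$ be the measure of the set of $\sigma\in I$ for which this walk contains a loop, and let $\nu(\bd)$ be the average of $\nu_v(\bd)$ over the $m$ rows of $A$. The next result says that loops are the only obstruction to the independence of the jumps.

\begin{proposition}\label{prop:compare}
For every fixed itinerary $\bd$, as $\lambda\to2$,
\[
Q(\bd)\geqslant\pi(\bd)\bigl(1-\nu(\bd)\bigr)-o(1).
\]
\end{proposition}

\begin{proof}
Row $v$ has $v\sim V_0$ points, and their phases $\sigma=\sigma_0$ are equally spaced in $I$. The heights satisfy $u_i=\beta_0(v-V_0)+O(1)$. After discarding $O(1)$ rows we may assume that $1\leqslant u_i=O(m)$. We work in one row, and all estimates will be uniform in the row.

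By \eqref{eq:slope}, $I$ splits into $O(1)$ intervals on which the integers of the walk, including those discarded in \eqref{eq:iota}, are constant. On each of them every $\sigma_k$ is affine in $\sigma$ with slope $\pm\beta_0/\beta_k$, and $u_i$ is affine with slope $(-1)^{i-1}p\beta_0$. Fix $\varepsilon>0$, and remove the points where some $|\sigma_k|$ exceeds $1/2-\varepsilon$. These have measure $O(\varepsilon)$. Remove also the intervals on which the walk contains a loop. Let $J$ be one of the $O(1)$ remaining intervals. By lemma \ref{lem:loop}, on $J$ the differences $|u_i-u_j|$ with $i\neq j$ and $i\equiv j\pmod2$ are bounded below by a positive constant.

We first follow the true orbit of a point with $\sigma\in J$. For $1\leqslant i\leqslant s$ put
\[
e_i=L^{1/4}\sum_{l=1}^{i-1}(-1)^{i-l}\,\frac{d_l}{n}\sqrt{2u_l}=\tO(L^{1/4}).
\]
Suppose that excursions $1,\dots,i-1$ have the prescribed jumps. We claim that the incoming quarter of excursion $i$ then has class $c(b_{i-1})$ and energy
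\begin{equation}\label{eq:track}
E=\sqrt L\,u_i+e_i+\tO(1).
\end{equation}
For $i=1$ this is lemma \ref{lem:shadow}. Assume it for some $i<s$, and let excursion $i$ have jump $d_i$. By lemma \ref{lem:cap}, the outgoing quarter has class $c(a_i)$ and energy $\sqrt L\,u_i-e_{i+1}+\tO(1)$. Let $a$ be the arc of class $c(a_i)$ and height $u_i-e_{i+1}/\sqrt L$. This height differs from $u_i$ by $o(1)$. So $a$ and $\iota a$ have the same integers as $a_i$ and $b_i$, they satisfy $|\sigma_k|\leqslant(1-\varepsilon)/2$, and $w(\iota a)=u_{i+1}+e_{i+1}/\sqrt L$. We apply lemma \ref{lem:shadow} to $a$, then \eqref{eq:flat} and \eqref{eq:zeta}, and then lemma \ref{lem:shadow} to $\iota a$. This gives the claim for $i+1$.

Taking square roots in \eqref{eq:track}, we find that $\sqrt{2E}=\xi_i+o(1)$, where
\begin{equation}\label{eq:xi}
\xi_i=L^{1/4}\sqrt{2u_i}+\chi_i\qquad\chi_i=\sum_{l=1}^{i-1}(-1)^{i-l}\,\frac{d_l}{n}\sqrt{\frac{u_l}{u_i}} .
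\end{equation}
Each derivative of $\chi_i$ with respect to $\sigma$ is $O(1)$. For $r\leqslant i\leqslant0$ we apply the same argument in reversed time, starting from $a_0$. The jumps change sign, which does not affect $\pi$, and we again obtain functions $\xi_i=L^{1/4}\sqrt{2u_i}+\chi_i$ in which $\chi_i$ has bounded derivatives.

By lemma \ref{lem:cap} and induction, the point has itinerary $\bd$ whenever $\xi_i(\sigma)\in B_i$ for all $i$. Here $B_i\subset\R/pn\Z$ is a level set of one of the functions $D(c,\cdot)$, with the $\varepsilon$-neighbourhood of the exceptional set removed. It is a finite union of intervals, of relative measure $\pi(d_i)-O(\varepsilon)$.

It remains to show that $(\xi_r,\dots,\xi_s)$ is equidistributed modulo $pn$. By Weyl's criterion it suffices to prove, for each fixed non-zero integer vector $(\ell_i)$, that
\begin{equation}\label{eq:weyl}
\frac1v\sum_{\sigma\in J}\mathrm{e}(\phi(\sigma))=o(1)\qquad\phi=\frac1{pn}\sum_i\ell_i\xi_i .
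\end{equation}
Here $\mathrm{e}(\cdot)$ is the standard character of $\R/\Z$, and the sum is over the points of the row. These have spacing $O(L^{-1/2})$, while $\phi'=O(L^{1/4})$. So we may replace the normalised sum by $\int_J\mathrm{e}(\phi)$.

Let $f=\sum\ell_i\sqrt{2u_i}$, $y_i=u_i'/u_i$ and $q=s-r+1$. Then
\[
f^{(j)}=\tfrac12\bigl(\tfrac12-1\bigr)\cdots\bigl(\tfrac12-j+1\bigr)\sum_i\ell_i\sqrt{2u_i}\;y_i^{\,j}.
\]
The numbers $|y_i|$, and $|y_i-y_j|$ for $i\neq j$, are at least a constant times $m^{-2}$. For indices of equal parity this follows from the separation of the heights, and for indices of opposite parity the $y_i$ have opposite signs. So the Vandermonde matrix $(y_i^{\,j})_{2\leqslant j\leqslant q+1}$ has an inverse of norm $\tO(1)$. Therefore, for some constant $C$,
\[
\max_{2\leqslant j\leqslant q+1}|f^{(j)}|\geqslant m^{-C}\qquad\text{throughout }J .
\]
The derivatives of $f$ are $O(1)$. Thus $J$ splits into $O(m^C)$ intervals, on each of which a single $|\phi^{(j)}|$, with $2\leqslant j\leqslant q+1$, is at least a constant times $L^{1/4}m^{-C}$.

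Van der Corput's lemma states that if $j\geqslant2$ and $|\phi^{(j)}|\geqslant\Lambda$ on an interval, then the integral of $\mathrm{e}(\phi)$ over it is $O_j(\Lambda^{-1/j})$ \cite[Chapter VIII, \S1.2]{Ste}. Hence $\int_J\mathrm{e}(\phi)=\tO(L^{-1/(4q+4)})$, which proves \eqref{eq:weyl}. We sum over the intervals $J$, average over the rows, and let $\varepsilon\to0$.
\end{proof}

\section{The probability of loops}\label{sec:loops}

\subsection{The environment}

The linearised dynamics \eqref{eq:arc}, \eqref{eq:iota} makes sense for arbitrary real parameters $\zeta,V_0,\dots,V_{p-1}$, and lemma \ref{lem:loop} holds for all of them. We may recentre it at row $v$, by subtracting $v$ from $v_0$ and $\beta_0(v-V_0)$ from every $w_k$. The result is a system of the same form with $V_0=0$, whose other parameters are
\begin{equation}\label{eq:omega}
\omega_v=(\zeta,V_1,\dots,V_{p-1})+(v-V_0)\Bigl(\frac1{\beta_0^2},\frac{\beta_0}{\beta_1},\dots,\frac{\beta_0}{\beta_{p-1}}\Bigr).
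\end{equation}
Adding $k(k+1)$ to $V_k$ merely relabels $v_k$. So we regard the \defn{environment} $\omega_v$ as a point of the torus $\R/\Z\times\prod_{k=1}^{p-1}\R/k(k+1)\Z$.

For the rest of this section $V_0=0$. In an environment $\omega$, choose $a_1$ uniformly in row $0$, and choose the jumps independently with distribution $\pi$. For even $t$, let $f_t(\omega)$ be the probability that $u_{t+1}=u_1$. For $t=2$ we require in addition that $d_2\neq0$.

The function $f_t$ is continuous. Indeed, fix $\omega$ and the jumps. For all but finitely many $a_1$, no phase $\sigma_k$ of the walk equals $1/2$. The integers of the walk are then locally constant in $\omega$, and by lemma \ref{lem:loop} so is $u_{t+1}-u_1$. Continuity follows by dominated convergence.

We now fix $\zeta$, and let $V_1,\dots,V_{p-1}$ be independent and uniform. In this section $p$ is large and the implied constants are absolute. A probability is \defn{negligible} if it is $O(p^{-B})$ for every fixed $B$.

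\begin{proposition}\label{prop:loops}
Uniformly in $\zeta$ and in even $t$,
\[
\bE f_2=O(p^{-31/30}),\qquad\bE f_t=O(p^{-7/5})\ \ (4\leqslant t\leqslant12),\qquad\bE f_t=O(p^{-7/3})\ \ (t\geqslant14).
\]
\end{proposition}

The three estimates follow from lemmas \ref{lem:two}, \ref{lem:short} and \ref{lem:long}, respectively.

\subsection{Typical arcs}

Equation \eqref{eq:arc} expresses $w_k$ both at level $k-1$ and at level $k$. Comparing the two expressions gives
\[
\sigma_k\equiv\sigma_{k-1}+\kappa_kw_k+\frac{V_k-V_{k-1}}k\pmod1\qquad\kappa_k=\frac1k\Bigl(\frac1{\beta_k}-\frac1{\beta_{k-1}}\Bigr).
\]
So for two arcs $x,y$ the differences $\Delta_k=\sigma_k(y)-\sigma_k(x)$ satisfy
\begin{equation}\label{eq:Delta}
\Delta_k\equiv\Delta_{k-1}+\kappa_k\bigl(w_k(y)-w_k(x)\bigr)\pmod1 .
\end{equation}
With $j=p-k$ we have $pj\leqslant\beta_k^2\leqslant2pj$. Also $0<\kappa_k\leqslant\beta_k^{-3}$, because $\beta_{k-1}^2-\beta_k^2=2k$. Hence
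\begin{equation}\label{eq:kappa}
\sum_{l=1}^k\kappa_l\leqslant\frac{3}{p^{3/2}\sqrt j}\leqslant\frac5{p\beta_k}\qquad\text{and}\qquad\kappa_k=O(p^{-3})\ \text{ for }k\leqslant p/2 .
\end{equation}
We shall also use an elementary fact:
\begin{equation}\label{eq:saw}
\text{if $U$ is uniform in $I$, then $\langle U+\Delta\rangle-U$ has mean $0$ and variance $\|\Delta\|(1-\|\Delta\|)$.}
\end{equation}

Put $\eta=p^{-7/10}$ and $\eta_0=(\log p)^2/p$. An arc is \defn{typical} if the following hold.
\begin{enumerate}
\item[(T1)] $|w_k-w_0|\leqslant p^{3/2}\log p$ for all $k$.
\item[(T2)] The phases $\sigma_k$ with $1\leqslant k\leqslant p^{3/4}$ come within $\eta$ of each endpoint of $I$.
\item[(T3)] The phases $\sigma_k$ with $1\leqslant k\leqslant p/2$ come within $\eta_0$ of each endpoint of $I$.
\item[(T4)] If two arcs have the same height as the given one, and their classes are at cyclic distance $\ell\geqslant(\log p)^2$, then they satisfy $\|\Delta_0\|\geqslant\ell/2p$.
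\end{enumerate}

A random walk $a_1,b_1,\dots,a_t,b_t$ is \defn{admissible} if $t\leqslant22$, the arc $a_1$ is uniform in row $0$, and each jump takes each residue modulo $p$ with probability at most $6/p$. We also require the base of $a_1$, the jumps and the environment to be mutually independent.

Condition on the environment and on the walk up to $b_{i-1}$. If $b_{i-1}$ is typical, then (T4) shows that for every interval $B\subset\R/\Z$ of length $|B|\geqslant\eta_0$,
\begin{equation}\label{eq:spread}
\bP\bigl(\sigma_0(a_i)\in B\bigr)=O(|B|).
\end{equation}

\begin{lemma}\label{lem:typical}
Outside an event of negligible probability, all arcs of an admissible walk are typical.
\end{lemma}

\begin{proof}
Consider first the arc with a prescribed base. Revealing $V_1,V_2,\dots$ in this order, we see from \eqref{eq:arc} that $\sigma_1,\dots,\sigma_{p-1}$ are independent and uniform. So (T1) fails with negligible probability by Hoeffding's inequality. The failure of (T2) or (T3) is negligible because $\eta p^{3/4}=p^{1/20}$ and $\eta_0p=(\log p)^2$.

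Next consider two arcs with a prescribed common height, and prescribed classes at distance $\ell$. Then $\|\Delta_{p-1}\|=\ell/p$, and $w_l(y)-w_l(x)=-\sum_{i\geqslant l}\beta_i\Delta_i$. By \eqref{eq:Delta} and \eqref{eq:kappa},
\[
\Delta_k\equiv\Delta_{p-1}+\sum_{i=k+1}^{p-1}c_{ki}\Delta_i\pmod1\qquad 0<c_{ki}=\beta_i\sum_{l=k+1}^i\kappa_l\leqslant\frac5p .
\]
Reveal $V_{p-1},V_{p-2},\dots$ in this order. Before $V_i$ is revealed, $\Delta_i\bmod1$ is known and $\sigma_i(x)$ is uniform. Let $M_k$ be the above sum over $i$, restricted to the terms with $\|\Delta_i\|\leqslant2\ell/p$. By \eqref{eq:saw} it is a sum of martingale differences, bounded by $R=5/p$, whose total conditional variance is at most $S=50\ell/p^2$.

Freedman's inequality \cite{Fre} states that $\bP(|M_k|\geqslant\alpha)\leqslant2\exp(-\alpha^2/(2S+2R\alpha))$. For $\alpha=\ell/2p$ the right-hand side is $2e^{-\ell/420}$. If $|M_k|<\ell/2p$ for all $k$, then downward induction shows that no term was omitted and that $\ell/2p\leqslant\|\Delta_k\|\leqslant3\ell/2p$ for all $k$. Summing over $k$ and over pairs of classes, we find that (T4) fails at a prescribed height with negligible probability.

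By Fubini's theorem, the atypical arcs in the rows $|v|\leqslant22p$ have negligible expected $\mu$-measure. For fixed environment and jumps, each arc of the walk lies in these rows, and is the image of $a_1$ under a bijection which preserves $\mu$. The lemma follows.
\end{proof}

If all arcs of an admissible walk are typical, then all their $w_k$ are $O(p^{3/2}\log p)$. By \eqref{eq:Delta} and \eqref{eq:kappa}, any two of these arcs satisfy
\begin{equation}\label{eq:drift}
\|\Delta_k-\Delta_0\|\leqslant\begin{cases}\eta&\text{if }k\leqslant p^{3/4},\\ O(p^{-7/20}\log p)&\text{if }k\leqslant p-p^{7/10}.\end{cases}
\end{equation}

\subsection{Short loops}

\begin{lemma}\label{lem:short}
Let $t\leqslant22$ be even. If an admissible walk of length $t$ is a loop of typical arcs, then each of its $2t$ terms has a partner, namely another term with $\|\Delta_0\|\leqslant4\eta$. An admissible walk of length $t$ is a loop with probability $O(\eta^{t/2})$.
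\end{lemma}

\begin{proof}
Suppose that the term $x$ has no partner. By (T2) there are $k,l\in[1,p^{3/4}]$ with $\sigma_k(x)\geqslant1/2-\eta$ and $\sigma_l(x)\leqslant-1/2+\eta$. Let $y$ be any other term. By \eqref{eq:drift}, both $\sigma_k(y)$ and $\sigma_l(y)$ lie within $2\eta$ of $1/2+\Delta_0$ modulo $1$. This interval of the circle avoids $1/2$, so $|\sigma_k(y)-\sigma_l(y)|\leqslant4\eta$. Hence
\[
\bigl|[\sigma_k]-[\sigma_l]\bigr|\geqslant1-2\eta-8t\eta>0,
\]
contrary to lemma \ref{lem:loop}.

Put $\theta_i=\sigma_0(a_i)-\zeta/2$. By \eqref{eq:iota}, $\sigma_0(b_i)-\zeta/2\equiv-\theta_i+O(1/p)$. Since $a_i$ has a partner, either $\|2\theta_i\|\leqslant5\eta$, or $\|\theta_i\pm\theta_l\|\leqslant5\eta$ for some $l\neq i$ and some sign. In the second case, join $i$ to $l$. Consider the isolated indices of this graph, together with the indices which are not the least in their component. There are at least $t/2$ of them, and each satisfies
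\[
\|2\theta_i\|\leqslant5\eta\qquad\text{or}\qquad\|\theta_i\pm\theta_l\|\leqslant5t\eta\ \text{ for some }l<i .
\]
Given the past, this condition confines $\sigma_0(a_i)$ to $O(1)$ intervals of length $O(\eta)$. Its conditional probability is $O(\eta)$, by \eqref{eq:spread} if $i>1$ and by uniformity if $i=1$. We sum over the $O(1)$ possible sets of indices, and apply lemma \ref{lem:typical}.
\end{proof}

For $t\geqslant4$ this bound is $O(p^{-7/5})$. For $t=2$ it is too weak, and we use the exact relations of lemma \ref{lem:loop}.

\begin{lemma}\label{lem:two}
We have $\bE f_2=O(p^{-31/30})$.
\end{lemma}

\begin{proof}
The event $d_2=\pm p$ has probability $O(p^{-2})$, so we may assume that $a_2\neq b_1$. We may also assume that the four arcs are typical and form a loop. By lemma \ref{lem:loop}, $2(v_0(a_2)-v_0(a_1))=-[\sigma_0]$, and $|[\sigma_0]|<2$. So all four arcs lie in row $0$, and $[\sigma_0]=0$.

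Put $\rho=p^{-1/3}$. The event
\[
\|\sigma_0(b_1)-\sigma_0(a_1)\|\leqslant\rho\qquad\text{or}\qquad|\sigma_0(a_1)|\geqslant1/2-\rho
\]
has probability $O(\rho)$. As in the previous proof, $a_2$ has a partner with conditional probability $O(\eta)$. This case contributes $O(\rho\eta)=O(p^{-31/30})$.

Outside this event, the partner of $a_1$ is one of $a_2,b_2$. Call it $a$, and call the other one $b$. Since $[\sigma_0]=0$, there is a real $\delta$ such that
\[
\sigma_0(a)=\sigma_0(a_1)+\delta\qquad\sigma_0(b)=\sigma_0(b_1)-\delta\qquad|\delta|\leqslant4\eta .
\]
Let $k^*$ be the least $k$ with $v_k(a)\neq v_k(a_1)$, and let $k^*=p$ if there is none. Since $[v_k]=0$, the pair $b,b_1$ gives the same index. By \eqref{eq:slope} and \eqref{eq:bij}, the two numbers
\begin{equation}\label{eq:exit}
\sigma_k(a_1)+\beta_0\delta/\beta_k\qquad\qquad\sigma_k(b_1)-\beta_0\delta/\beta_k
\end{equation}
both lie in $I$ for $k<k^*$, and both lie outside $I$ for $k=k^*<p$.

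Suppose that $k^*\leqslant p-p^{7/10}$. Then $\sigma_{k^*}(a_1)$ and $\sigma_{k^*}(b_1)$ are both within $\beta_0|\delta|/\beta_{k^*}=O(p^{-11/20})$ of $1/2$ modulo $1$. But by \eqref{eq:drift} they are at least $\rho/2$ apart. This contradiction shows that $k^*>p-p^{7/10}$.

Now (T3) and \eqref{eq:exit} give $|\delta|\leqslant\eta_0$. So $\sigma_0(a_2)$ lies within $\eta_0$ of $\sigma_0(a_1)$ or of $\sigma_0(b_1)$. By \eqref{eq:spread}, this has probability $O(\eta_0)$ given $a_1$ and the environment. It therefore suffices to show that $a_1$ and the environment must lie in an event of probability $O(p^{-1/10})$.

If $k^*<p$, then by \eqref{eq:exit} some $\sigma_k(a_1)$ with $k>p-p^{7/10}$ is within $\beta_0\eta_0/\beta_k$ of an endpoint of $I$. This has probability
\[
O\Bigl((\log p)^2\sum_{j\leqslant p^{7/10}}(pj)^{-1/2}\Bigr)=O\bigl(p^{-3/20}(\log p)^2\bigr).
\]

If $k^*=p$, then $w(a)-w(a_1)=p\beta_0\delta$. The choice $a=b_2$ would give $\delta=0$, hence $a_2=b_1$, which is excluded. So $a=a_2$, and
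\begin{equation}\label{eq:small}
|w(b_1)-w(a_1)|\leqslant2p(\log p)^2 .
\end{equation}
To estimate the probability of \eqref{eq:small}, condition on $\sigma_0(a_1)$. Write $U_k=\sigma_k(a_1)$ and $\Delta_k=\sigma_k(b_1)-U_k$. Then $w(b_1)-w(a_1)=\beta_0\Delta_0+Y+Z$, where
\[
Y=\sum_{k=1}^{p-1}\beta_k\bigl(\langle U_k+\Delta_0\rangle-U_k\bigr)\qquad Z=\sum_{k=1}^{p-1}\beta_k\bigl(\langle U_k+\Delta_k\rangle-\langle U_k+\Delta_0\rangle\bigr).
\]
By \eqref{eq:Delta}, $\Delta_k\bmod1$ is determined by $V_1,\dots,V_{k-1}$. Both arcs have $\bE|w_l|=O(p^{3/2})$, so \eqref{eq:kappa} gives $\bE\|\Delta_k-\Delta_0\|=O(\sqrt p/\beta_k)$. By \eqref{eq:saw}, $Z$ is a sum of martingale differences, and
\[
\bE Z^2\leqslant\sum_k\beta_k^2\,\bE\|\Delta_k-\Delta_0\|=O(p^{5/2}).
\]
Thus $\bP(|Z|>p^{4/3})=O(p^{-1/6})$.

The terms of $Y$ are independent, centred and $O(p)$, and the variance of $Y$ is at least a constant times $\|\Delta_0\|p^3$. By the Berry--Esseen theorem \cite[XVI.5]{Fel}, $Y$ lies in a given interval of length $O(p^{4/3})$ with probability $O(p^{-1/6}\|\Delta_0\|^{-1/2})$. Since $\Delta_0\equiv\zeta-2\sigma_0(a_1)$ is uniform modulo $1$, integration shows that \eqref{eq:small} has probability $O(p^{-1/6})$.
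\end{proof}

\subsection{Long loops}

\begin{lemma}\label{lem:long}
Uniformly in even $t\geqslant14$, we have $\bE f_t=O(p^{-7/3})$.
\end{lemma}

\begin{proof}
Fix the environment and $a_1$, and let $M_i$ be the largest atom of the distribution of $a_i$. One step of the walk averages the bijections $a\mapsto\iota a\oplus d$, so $M_i$ does not increase with $i$. The event $u_{t+1}=u_1$ confines $a_t$ to a set of $p$ arcs. Hence $\bE f_t\leqslant p\,\bE M_{13}$.

Now $M_{13}^2$ is at most the probability that two independent continuations of $a_1$, with jumps $d_i$ and $d_i'$, have $a_{13}=a_{13}'$. In that event $w(b_{12})=w(b_{12}')$, so
\[
b_{12}',a_{12}',\dots,b_2',a_2',\ a_2,b_2,\dots,a_{12},b_{12}
\]
is a loop of length $22$. Its jumps are $-d_{12}',\dots,-d_3',\ d_2-d_2',\ d_3,\dots,d_{12}$. They are independent, and each takes each residue modulo $p$ with probability at most $6/p$.

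For fixed environment and jumps, the first arc $b_{12}'$ is the image of $a_1$ under a bijection which preserves $\mu$, and it lies in a row $|v|\leqslant12p$. Recentring at any of these rows changes $\zeta$, but leaves $V_1,\dots,V_{p-1}$ independent and uniform. Summing the bound of lemma \ref{lem:short} over the rows gives
\[
\bE M_{13}^2=O(p\,\eta^{11})=O(p^{-67/10}).
\]
Therefore $\bE f_t=O(p^{-47/20})$, and $47/20>7/3$.
\end{proof}

\section{The period distribution function}\label{sec:periods}

We return to the map $F$. Take a two-sided sequence $(d_i)$ of independent variables with distribution $\pi$. Cut it at its first zero with index $s\geqslant1$ and at its last zero with index $r\leqslant0$. This produces the closed itinerary $\bd$ with probability $\pi(\bd)$. The orbits through $A$ have nearly the same statistics.

\begin{theorem}\label{thm:main}
Let $2p+1$ be prime and let $m$ satisfy \eqref{eq:m}. There is an absolute constant $C$ such that
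\[
\limsup_{\lambda\to2^-}\ \sum_{\bd\ \mathrm{closed}}|Q(\bd)-\pi(\bd)|\leqslant C\,\frac{\log p}{p^{1/30}} .
\]
\end{theorem}

\begin{proof}
We may assume that $p$ is large. A point has at most one closed itinerary, so $\sum Q(\bd)\leqslant1=\sum\pi(\bd)$. It therefore suffices to bound the sum of the positive parts of $\pi(\bd)-Q(\bd)$.

Let $K=\lceil p\log p\rceil$, and let $\mathscr W$ be the finite set of closed itineraries with $-K<r$ and $s\leqslant K$. The other closed itineraries have total weight at most $2(1-1/\gamma)^K=O(1/p)$. By proposition \ref{prop:compare}, it remains to estimate $\sum_{\bd\in\mathscr W}\pi(\bd)\nu(\bd)$.

Choose $b_0$ uniformly in the $m$ rows of $A$, and choose the jumps independently with distribution $\pi$. The sum in question is at most the probability that, for some $|i|<K$ and some even $t\leqslant2K$, a loop of length $t$ starts at $a_i$, with $d_{i+1}\neq0$ if $t=2$. For fixed jumps, the map $b_0\mapsto a_i$ preserves $\mu$ and changes the row by at most $Kp$. Hence
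\begin{equation}\label{eq:union}
\sum_{\bd\in\mathscr W}\pi(\bd)\nu(\bd)\leqslant2K\sum_{\substack{t\leqslant2K\\ t\ \mathrm{even}}}\ \frac1m\sum_{V_0-Kp<v\leqslant V_0+m+Kp}f_t(\omega_v).
\end{equation}

Let $v$ run through a residue class modulo $\beta_0^2=p(p+1)$. By \eqref{eq:omega}, the first coordinate of $\omega_v$ is then constant. By lemma \ref{lem:indep}, the numbers $1,\beta_0/\beta_1,\dots,\beta_0/\beta_{p-1}$ are linearly independent over $\Q$. So the other coordinates undergo a uniquely ergodic translation, which does not depend on $\lambda$. Averages of the continuous function $f_t$ along this translation converge uniformly in the starting point.

Since $m\to\infty$, the inner average in \eqref{eq:union} is at most $\sup_\zeta\bE f_t+o(1)$. By proposition \ref{prop:loops}, the upper limit of \eqref{eq:union} is
\[
O\bigl(Kp^{-31/30}+Kp^{-7/5}+K^2p^{-7/3}\bigr)=O(p^{-1/30}\log p).\qedhere
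\]
\end{proof}

\begin{corollary}\label{cor:main}
Estimate \eqref{eq:main} holds. Let $\mathscr D(x)$ be the proportion of points of $A$ which are periodic with $\tau\leqslant\gamma x$, and let $S$ be the set of points of $A$ on symmetric periodic orbits. Then
\[
\limsup_{\lambda\to2^-}\Bigl(\,\sup_{x\geqslant0}|\mathscr D(x)-\cR(x)|+1-\frac{\#S}{\#A}\Bigr)=O(p^{-1/30}\log p).
\]
Furthermore, $g/\#A$ and $h/\#A$ both tend to $1/\gamma$ as $\lambda\to2$.
\end{corollary}

\begin{proof}
There are $t$ pairs $(r,s)$ with $r\leqslant0<s$ and $s-r=t$. The closed itineraries belonging to each pair have total weight $\gamma^{-2}(1-1/\gamma)^{t-1}$. By lemma \ref{lem:closing}, the points with these itineraries are counted by $P_t$. By theorem \ref{thm:main}, the points with no closed itinerary have upper limiting proportion $O(p^{-1/30}\log p)$. Together with the theorem itself, this gives \eqref{eq:main} and the bound for $S$.

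For an integer $T\geqslant0$,
\[
\sum_{t>T}\frac t{\gamma^2}\Bigl(1-\frac1\gamma\Bigr)^{t-1}=\Bigl(1-\frac1\gamma\Bigr)^T\Bigl(1+\frac T\gamma\Bigr).
\]
With $T=\lfloor\gamma x\rfloor$ this equals $e^{-x}(1+x)+O(1/\gamma)$, uniformly in $x$. This gives the bound for $\mathscr D$.

Finally, the walk attached to an itinerary $(d_0,d_1)$ is too short to contain a loop. The lower bounds of proposition \ref{prop:compare} for these itineraries add up to $1$, so $Q(d_0,d_1)\to\pi(d_0)\pi(d_1)$. A point with such an itinerary is fixed by $H$ when excursion $1$ is a palindrome, and by $H'$ when excursion $0$ is, and not otherwise. By lemma \ref{lem:closing}, each of these events has limiting proportion $\pi(0)=1/\gamma$.
\end{proof}

\end{document}
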